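# Learning selectivity functions at the minimax rate via least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** A selectivity function assigns to each set of a given family its probability under an unknown distribution. We study how well such a function can be learned, in squared loss, from $n$ random sets with noisy labels. If the family has $O(k^\lambda)$ traces on $k$ points, with $\lambda>1$, least squares is shown to have excess risk at most of order $n^{-(\lambda+1)/(2\lambda+1)}(\log n)^{\lambda/(2\lambda+1)}$. A matching lower bound, logarithm included, is proved for every real $\lambda>1$. For families of VC dimension $\lambda\ge2$, the optimal exponent of $1/\varepsilon$ in the sample complexity is found to be $(2\lambda+1)/(\lambda+1)$, against $\lambda+3$ in the bound of Hu et al. The upper bounds follow from a general inequality, which also shows that least squares is minimax up to logarithmic terms for each VC family and each distribution of the observed sets.

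## 1. Introduction

Let $\Omega$ be a set and $\mathcal R$ a family of subsets of $\Omega$, called ranges. Every finitely supported probability $\mu$ on $\Omega$ defines a *selectivity function*

$$f_\mu(R)=\mu(R),\qquad R\in\mathcal R,$$

and we write $\mathcal F$ for the class of these functions. In a database, $\mu$ is the distribution of the records, $R$ is a query, and $f_\mu(R)$ is the fraction of records that it returns. Suppose we are given i.i.d. pairs $(R_1,Y_1),\dots,(R_n,Y_n)$, where $R_i\in\mathcal R$ and $Y_i$ is a bounded label. The goal is an estimator with small excess risk

$$\mathcal E(f)=\mathbb E(f(R)-Y)^2-\inf_{g\in\mathcal F}\mathbb E(g(R)-Y)^2, \tag{1}$$

with no assumption on the law of $(R,Y)$. With binary labels, this covers multivariate current status data and the random coefficient binary choice model [8].

The closest work is that of Hu et al. [11], who posed the problem in this form. They prove that $\mathcal F$ is learnable when $\mathcal R$ has finite VC dimension $\lambda$, and that $\varepsilon^{-(\lambda+3)}$ observations, up to logarithms, suffice for excess risk $\varepsilon$. Wu et al. [21] extend learnability to signed measures. As far as we know, the optimal exponent has not been determined.

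Classical empirical process theory already improves on the exponent $\lambda+3$. The class $\mathcal F$ is the convex hull of a class of indicators whose VC dimension is the *dual* VC dimension $d$ of $\mathcal R$. Its entropy is therefore $O(\varepsilon^{-2d/(d+1)})$, see Ball and Pajor [4] and Theorem 2.6.9 of [18]. This gives the exponent $(2d+1)/(d+1)$, see Mendelson [15]. However, $d$ can be as large as $2^{\lambda+1}-1$ [3]. In typical examples, $d$ reflects the number of attributes of a record and $\lambda$ the number of parameters of a query, which may be much smaller.

We determine the worst-case rate in terms of $\lambda$. If $\mathcal R$ has $O(k^\lambda)$ traces on any $k$ points, this rate is

$$\rho_n(\lambda)=n^{-(\lambda+1)/(2\lambda+1)}(\log n)^{\lambda/(2\lambda+1)}. \tag{2}$$

Least squares attains it without knowledge of $\lambda$. In contrast with the classical bound, the logarithm cannot be removed. Under the more restrictive hypothesis that the VC dimension is at most $\lambda$, we prove that the power of $n$ in (2) is still optimal, but we do not decide whether the logarithm is needed.

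The logarithm has a counterpart in discrepancy theory. The bound of Matoušek, Welzl and Wernisch [14] in terms of the dual shatter function carries a factor $\sqrt{\log n}$, which is necessary [2, 12]. Alon et al. [1] used discrepancy bounds to control shattering by convex hulls, and together with the results of Rudelson and Vershynin [17] this gives another route to worst-case entropy upper bounds. We work with Kolmogorov widths instead, because they give upper and lower bounds for each individual query distribution.

Section 2 gives these general bounds. Sections 3 and 4 specialize them to a polynomial shatter function and to a given VC dimension. The theorems are proved in Section 5, apart from two lemmas that are left to the Appendix.

## 2. The general framework

Labels take values in $[-1,2]$, which leaves room for additive noise. The law of $R_1$ is denoted by $P$. We assume that $\mathcal R$ has finite VC dimension and that the suprema below are measurable, as they are when $\Omega$ is countable.

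### 2.1. Notation

For $\omega\in\Omega$, let $a_\omega(R)=\mathbf 1\{\omega\in R\}$, so that $\mathcal F$ is the convex hull of the $a_\omega$. Let $d\ge1$ be an upper bound on the VC dimension of $\{a_\omega\}$. If $\mathcal R$ has VC dimension $v$, one may take $d=2^{v+1}$ [3]. We assume $n\ge3$ and set

$$L=d\log n.$$

By Sauer's lemma, the $a_\omega$ have at most $e^{2L}$ distinct restrictions to $n$ ranges. By Haussler's theorem [10], for every $P$ and $\eta\in(0,1]$ the set $\{a_\omega\}$ contains an $\eta$-net $\mathcal N_\eta$ in $L_2(P)$ with

$$\log|\mathcal N_\eta|\le Cd\log(2/\eta). \tag{3}$$

The $k$-width of a subset $\mathcal A$ of a Hilbert space is $\inf_S\sup_{a\in\mathcal A}\operatorname{dist}(a,S)$, where $S$ runs over linear subspaces of dimension at most $k$. We write $w_k(P)$ for the $k$-width of $\{a_\omega\}$ in $L_2(P)$. It is non-increasing in $k$ and at most one. Recall that if $x_1,\dots,x_s$ have a Gram matrix with eigenvalues $\gamma_1\ge\dots\ge\gamma_s$, then

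$$\min_{\dim S\le k}\ \sum_{i=1}^s\operatorname{dist}^2(x_i,S)=\sum_{j>k}\gamma_j. \tag{4}$$

Finally, let $M_n(P)=\inf_{\hat f}\sup\mathbb E\,\mathcal E(\hat f)$, where the supremum is over all laws of $(R,Y)$ with first marginal $P$. The infimum is over all estimators, which may depend on $P$ and need not belong to $\mathcal F$.

### 2.2. The estimator

The least squares estimator $\tilde f$ is any minimizer of $\sum_{i=1}^n(Y_i-f(R_i))^2$ over $f\in\mathcal F$. The criterion depends on $\mu$ only through the masses of the cells into which $R_1,\dots,R_n$ cut $\Omega$. Once these cells are listed, computing $\tilde f$ is a convex quadratic program with at most $(n+1)^d$ variables and no tuning parameter.

### 2.3. Risk bounds in terms of widths

The first theorem shows that $\tilde f$ automatically balances the dimension of a linear space against its approximation error.

**Theorem 1.** *There is an absolute constant $C$ such that, for every law of $(R,Y)$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,*

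$$\mathcal E(\tilde f)\le C\inf_{k\ge1}\left\{\frac kn+w_k(P)\sqrt{\frac Ln}\right\}+C\,\frac{L^2+\log(1/\delta)}n .$$

The same widths limit every estimator.

**Theorem 2.** *There is an absolute constant $c>0$ such that, for every $P$ and $k\ge1$,*

$$M_n(P)\ge c\min\left\{\frac kn,\ \frac{w_k(P)^2}{k}\right\}.$$

**Corollary 1.** *Let $k_n(P)$ be the largest integer $k\ge0$ with $k\le\sqrt n\,w_k(P)$. There are absolute constants $c,C>0$ such that*

$$c\,\frac{k_n(P)}n\le M_n(P)\le\sup\mathbb E\,\mathcal E(\tilde f)\le C\,\frac{k_n(P)\sqrt L+L^2}{n},$$

*where the supremum is over all laws with first marginal $P$.*

**Proof.** The lower bound is trivial if $k_n(P)=0$. Otherwise, apply Theorem 2 with $k=k_n(P)$, for which $w_k(P)^2/k\ge k/n$. For the upper bound, apply Theorem 1 with $k=k_n(P)+1$, for which $w_k(P)<k/\sqrt n$, and integrate over $\delta$. □

All our lower bounds use labels in $\{-1,2\}$ whose conditional mean $f$ belongs to $\mathcal F$. They transfer to labels in $\{0,1\}$, and hence to the setting of [11], as follows. Add to $\Omega$ one point lying in every range and one lying in none. This changes neither the VC dimension nor the shatter function defined below. Then $(1+f)/3$ is a selectivity function, the labels $(1+Y)/3$ are binary, and the risks are divided by nine.

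## 3. Range spaces with a polynomial shatter function

The shatter function $\Phi(k)$ is the largest number of distinct traces $R\cap K$, $R\in\mathcal R$, on a set $K$ of at most $k$ points. In this section we suppose that, for some real $\lambda>1$ and some $A>0$,

$$\Phi(k)\le Ak^\lambda\qquad\text{for all }k\ge1. \tag{5}$$

Then $d$ can be bounded in terms of $A$ and $\lambda$. For example, (5) holds if a query is a fixed Boolean combination of polynomial inequalities of bounded degree in $\lambda$ real parameters [16]. The coefficients of these polynomials may depend on the record in an arbitrary way.

Condition (5) controls the ranges as functions on $\Omega$, whereas $w_k(P)$ concerns the points as functions on $\mathcal R$. The next proposition connects the two. Let $w_k^*$ be the supremum, over finitely supported probabilities $\nu$ on $\Omega$, of the $k$-width of $\{\mathbf 1_R:R\in\mathcal R\}$ in $L_2(\nu)$.

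**Proposition 1.** *For every range space of finite VC dimension, every $P$ and every $k\ge1$, we have $w_{2k}(P)\le\sqrt2\,w_k^*$.*

**Proof.** We use the usual semidefinite relaxation of the width, as in [19]. Let $\Omega_0\subset\Omega$ be finite and let $H\subset L_2(P)$ be the span of $\{a_\omega:\omega\in\Omega_0\}$. Let $\mathcal B$ be the compact convex set of self-adjoint operators $B$ on $H$ with $0\preceq B\preceq I$ and $\operatorname{tr}B\le k$.

Fix a probability $\nu$ on $\Omega_0$. There are at most $k$ orthonormal functions $v_j\in L_2(\nu)$ whose span is within $w_k^*$ of every $\mathbf 1_R$. The functions $u_j(R)=\langle\mathbf 1_R,v_j\rangle_{L_2(\nu)}$ belong to $H$, and by Fubini's theorem

$$\int\Big\|a_\omega-\sum_jv_j(\omega)u_j\Big\|_{L_2(P)}^2\,d\nu(\omega)\le (w_k^*)^2 .$$

The orthogonal projection $B$ onto the span of the $u_j$ therefore lies in $\mathcal B$ and satisfies $\int\langle a_\omega,(I-B)a_\omega\rangle\,d\nu\le(w_k^*)^2$. This integral is affine in $\nu$ and in $B$. By the minimax theorem, a single $B\in\mathcal B$ satisfies

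$$\langle a_\omega,(I-B)a_\omega\rangle\le(w_k^*)^2\qquad\text{for all }\omega\in\Omega_0.$$

Let $\Pi$ project onto the span of the eigenvectors of $B$ with eigenvalue above $1/2$. Its rank is at most $2k$, and $I-\Pi\preceq2(I-B)$. Thus the $2k$-width of $\{a_\omega:\omega\in\Omega_0\}$ is at most $\sqrt2\,w_k^*$. To conclude, let $\Omega_0$ index the net in (3) and let $\eta\to0$. □

**Corollary 2.** *Under (5), there is $C$ depending only on $A$ and $\lambda$ such that*

$$w_k(P)^2\le Ck^{-1/\lambda}\qquad\text{for all }P\text{ and }k\ge1, \tag{6}$$

*and such that, for every law of $(R,Y)$, with probability at least $1-\delta$,*

$$\mathcal E(\tilde f)\le C\left(\rho_n(\lambda)+\frac{\log(1/\delta)}n\right).$$

**Proof.** The packing lemma ([10], in the form of Lemma 5.14 of [13]) states that under (5), a family of ranges whose pairwise symmetric differences have $\nu$-measure greater than $\eta\in(0,1]$ has at most $C_0\eta^{-\lambda}$ members, with $C_0=C_0(A,\lambda)$. It is stated for uniform $\nu$ on a finite set, and extends to finitely supported $\nu$ by repeating points and approximating.

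For $k\ge C_0$, take $\eta=(C_0/k)^{1/\lambda}$. The span of the indicators of a maximal such family shows that $(w_k^*)^2\le\eta$. Proposition 1 and the bound $w_k(P)\le1$ then give (6). It remains to apply Theorem 1 with $k=\lceil(n\log n)^{\lambda/(2\lambda+1)}\rceil$. □

This rate is optimal, even among estimators that know $P$.

**Theorem 3.** *For every real $\lambda>1$, there are constants $A,c>0$ and a countable range space satisfying (5) such that, for all large $n$,*

$$\sup_P M_n(P)\ge c\,\rho_n(\lambda).$$

*Moreover, every estimator has excess risk at least $c\rho_n(\lambda)$ with probability at least $1/2$ under some law of $(R,Y)$.*

At any fixed confidence level above $1/2$, the worst-case sample complexity under (5) is therefore of exact order

$$\varepsilon^{-(2\lambda+1)/(\lambda+1)}\big(\log(1/\varepsilon)\big)^{\lambda/(\lambda+1)},$$

provided $A$ is large enough. Note also that (6) gives $k_n(P)\le Cn^{\lambda/(2\lambda+1)}$. Letting $\lambda$ grow, we see that the factor $\sqrt L$ in Corollary 1 cannot be replaced by a smaller power of $\log n$.

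The same logarithm appears in the entropy of convex hulls. Let $N(\varepsilon,P)$ be the least number of balls of radius $\varepsilon$ in $L_2(P)$ that cover $\mathcal F$, and put

$$h(\varepsilon)=\big(\varepsilon^{-2}\log(2/\varepsilon)\big)^{\lambda/(\lambda+1)}.$$

**Theorem 4.** *Under (5), $\sup_P\log N(\varepsilon,P)\le Ch(\varepsilon)$ for all $\varepsilon\in(0,1]$, where $C$ depends only on $A$ and $\lambda$. For the range space of Theorem 3, $\sup_P\log N(\varepsilon,P)\ge ch(\varepsilon)$ for some $c>0$ and all small $\varepsilon$.*

## 4. Range spaces with a given VC dimension

We now return to the hypothesis of [11].

**Corollary 3.** *Let $\lambda\ge2$ be an integer. If $\mathcal R$ has VC dimension at most $\lambda$, then Corollary 2 holds with $C$ depending only on $\lambda$. Conversely, there is a countable range space of VC dimension at most $\lambda$ such that*

$$\sup_PM_n(P)\ge c\,n^{-(\lambda+1)/(2\lambda+1)}$$

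*for all $n\ge3$, where $c>0$ depends only on $\lambda$.*

**Proof.** The first claim follows from Sauer's lemma.

For the second, let $q\ge2$ be a power of two. Take the points and hyperplanes of the projective space of dimension $\lambda$ over $\mathbb F_q$. There are $m=(q^{\lambda+1}-1)/(q-1)\in[q^\lambda,2q^\lambda]$ of each. A shattered set lies in a hyperplane, and none of its points is in the span of the others. It thus has at most $\lambda$ points. The same holds in the disjoint union of these spaces over $q$, since a shattered set is contained in a single range.

Let $P$ be uniform on the hyperplanes of one space. Any two distinct points lie on $b=(q^{\lambda-1}-1)/(q-1)$ common hyperplanes, and each point lies on $b+q^{\lambda-1}$. The Gram matrix of the $m$ functions $a_\omega$ is therefore $(q^{\lambda-1}I+b\mathbf 1\mathbf 1^{T})/m$. All its eigenvalues are at least $q^{\lambda-1}/m\ge1/(2q)$. For $k=\lfloor m/2\rfloor$, (4) gives $w_k(P)^2\ge1/(4q)$, and Theorem 2 yields

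$$M_n(P)\ge c\min\{q^\lambda/n,\ q^{-\lambda-1}\}.$$

Choose $q$ within a factor two of $n^{1/(2\lambda+1)}$. □

## 5. Proof of the theorems

The value of $C$ may differ between occurrences. It is absolute in Sections 5.1 and 5.2, and may depend on $A$ and $\lambda$ in Section 5.3. We write $\|\cdot\|$ for the norm of $L_2(P)$ and $P_n$ for the empirical measure of $R_1,\dots,R_n$. On $\mathbb R^n$ we use $\langle x,y\rangle_n=n^{-1}\sum_ix_iy_i$ and the associated norm $\|\cdot\|_n$. A function on $\mathcal R$ is identified with its vector of values at the $R_i$.

We shall use twice the classical maximal volume argument.

**Lemma 1.** *If a bounded subset of a Hilbert space has $k$-width greater than $w>0$, then it contains $k+1$ vectors, each at distance at least $w/2$ from the span of the other $k$.*

**Proof.** For every subspace of dimension at most $k$, some element of the set is farther than $w$ from it. Hence the supremum $V$ of the volumes of parallelepipeds spanned by $k+1$ elements is positive, and it is finite. Choose $k+1$ elements with volume at least $V/2$. If one of them were closer than $w/2$ to the span of the others, replacing it would give a volume greater than $V$. □

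### 5.1. Proof of Theorem 1

The following lemma, proved in Appendix A.1, compares empirical and population widths.

**Lemma 2.** *For every $k\ge1$, $\ \mathbb E\,w_{2k}(P_n)^2\le C\big(w_k(P)^2+kL/n\big)$.*

Let $f^*$ be the projection of the regression function onto the closure of $\mathcal F$ in $L_2(P)$, and set $\ell_f=(f(R)-Y)^2-(f^*(R)-Y)^2$. Then $\ell_f$ is a $4$-Lipschitz function of $f(R)$ and $|\ell_f|\le4|f-f^*|\le4$. By convexity of $\mathcal F$,

$$\mathbb E\ell_f^2\le16\|f-f^*\|^2\le16\,\mathbb E\ell_f=16\,\mathcal E(f),\qquad f\in\mathcal F. \tag{7}$$

Since $f^*$ is an almost everywhere limit of elements of $\mathcal F$, the empirical mean of $\ell_{\tilde f}$ is almost surely non-positive.

Let $\zeta$ be a vector of $n$ independent random signs, independent of the sample. For $r>0$, put

$$\mathcal F_r=\{f\in\mathcal F:\|f-f^*\|^2\le r\},\qquad \varphi(r)=\mathbb E\sup_{f\in\mathcal F_r}\langle\zeta,f-f^*\rangle_n .$$

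To bound $\varphi$, we separate a linear part from a remainder, as in [6, 7]. Fix $k\ge1$. Given the sample, let $\Pi$ be an orthogonal projection of $\mathbb R^n$, of rank at most $2k$, such that $\|(I-\Pi)a_\omega\|_n\le w_{2k}(P_n)$ for all $\omega$. For $f\in\mathcal F$,

$$\langle\zeta,f-f^*\rangle_n\le\|\Pi\zeta\|_n\|f-f^*\|_n+\max_\omega\langle\zeta,(I-\Pi)a_\omega\rangle_n-\langle\zeta,(I-\Pi)f^*\rangle_n .$$

Conditionally on the sample, the last term is centered and $\mathbb E\|\Pi\zeta\|_n^2\le2k/n$. The maximum involves at most $e^{2L}$ sub-Gaussian variables with variance proxy $w_{2k}(P_n)^2/n$. Symmetrization and the contraction principle also give

$$\mathbb E\sup_{f\in\mathcal F_r}\|f-f^*\|_n^2\le r+4\varphi(r).$$

Consequently,

$$\varphi(r)\le\sqrt{\frac{2k}n}\sqrt{r+4\varphi(r)}+b,\qquad\text{where } b=2\sqrt{\frac Ln}\ \mathbb E\,w_{2k}(P_n).$$

Since $2\sqrt{2k\varphi(r)/n}\le\varphi(r)/2+4k/n$, we obtain

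$$\varphi(r)\le2\sqrt{2kr/n}+8k/n+2b. \tag{8}$$

We now use the following case of Theorem 3.3 of [5]. Consider a class of functions $\ell$ with $|\ell|\le4$ and $\operatorname{Var}\ell\le16\,\mathbb E\ell$. Let $\psi$ be positive and non-decreasing, with $\psi(r)/\sqrt r$ non-increasing and

$$\psi(r)\ge16\,\mathbb E\sup\{\langle\zeta,\ell\rangle_n:16\,\mathbb E\ell\le r\}.$$

Let $r^*$ be the positive fixed point of $\psi$. Then, with probability at least $1-\delta$, every $\mathbb E\ell$ is at most twice the empirical mean of $\ell$ plus $C(r^*+\log(1/\delta)/n)$.

By (7) and contraction, we may take for $\psi$ the right-hand side of (8) multiplied by $64$. Then $r^*\le C(k/n+b)$. Finally, Lemma 2 gives

$$b\le Cw_k(P)\sqrt{L/n}+C\sqrt k\,L/n ,$$

and $\sqrt k\,L\le k+L^2$. Choosing the best $k$, which does not depend on the sample, completes the proof. □

### 5.2. Proof of Theorem 2

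We may assume $w_k(P)>0$. Let $0<w<w_k(P)$, and let $a_0,\dots,a_k$ be the elements of $\{a_\omega\}$ given by Lemma 1. Each $b_i=a_i-a_0$, $1\le i\le k$, is at distance at least $w/2$ from the span of the other $b_j$. If $\Gamma$ is the Gram matrix of the $b_i$, the diagonal entries of $\Gamma^{-1}$ are the inverse squares of these distances. Thus

$$\operatorname{tr}\Gamma^{-1}\le4k/w^2. \tag{23'}$$

For $t\in[0,1/k]^k$, the function $f_t=a_0+\sum_it_ib_i$ belongs to $\mathcal F$. Given $R$, let $Y=2$ with probability $(1+f_t(R))/3$ and $Y=-1$ otherwise. The regression function is $f_t$, so that $\mathcal E(f)=\|f-f_t\|^2$. Both probabilities lie in $[1/3,2/3]$, so the Fisher information matrix of one observation is at most $\Gamma/2$.

Give the coordinates of $t$ independent priors with density $2k\sin^2(\pi kx)$ on $[0,1/k]$. This density vanishes at the endpoints and has Fisher information $4\pi^2k^2$. The van Trees inequality [20] states that the Bayes error matrix of any estimator dominates the inverse of the sum of the prior information and the mean information of the sample. Here it gives

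$$\mathbb E(\hat t-t)(\hat t-t)^T\succeq\big(n\Gamma/2+4\pi^2k^2I\big)^{-1}.$$

Projecting an estimator $\hat f$ onto the affine span of $a_0,\dots,a_k$ does not increase its loss, and yields some $f_{\hat t}$ with $\hat t\in\mathbb R^k$. Let $\gamma_j$ be the eigenvalues of $\Gamma$. By the Cauchy–Schwarz inequality and the bound on $\operatorname{tr}\Gamma^{-1}$,

$$M_n(P)\ge\sum_{j=1}^k\frac1{n/2+4\pi^2k^2/\gamma_j}\ge\frac{k^2}{kn/2+4\pi^2k^2\operatorname{tr}\Gamma^{-1}}\ge\left(\frac n{2k}+\frac{16\pi^2k}{w^2}\right)^{-1}.$$

Let $w$ increase to $w_k(P)$. □

### 5.3. Proof of Theorems 3 and 4

Both lower bounds rest on the following construction, which is carried out in Appendix A.2. Set

$$u_m^2=\tfrac18\,m^{-1-1/\lambda}\log m .$$

**Lemma 3.** *Let $\lambda>1$. There is $A_0=A_0(\lambda)$ such that, for every large integer $m$, some finite range space with ranges $R^1,\dots,R^m$ has the following properties.*

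*(i) $\Phi(k)\le A_0k^\lambda$ for all $k\ge1$.*

*(ii) If $P$ is uniform on $R^1,\dots,R^m$, there are at least $e^{m/8}/2$ selectivity functions whose mutual distances in $L_2(P)$ lie in $[u_m/2,\,3u_m]$.*

Consider the disjoint union of these spaces over all large $m$. A set of $k$ points, $k_m$ of which are in the $m$th space, has at most $1+A_0\sum_mk_m^\lambda\le(A_0+1)k^\lambda$ traces. The union therefore satisfies (5).

**Proof of Theorem 3.** Let $m=\lceil(20\,n\log n)^{\lambda/(2\lambda+1)}\rceil$. For large $n$ we have $m\le n$, hence $nu_m^2\le m/160$, and $u_m^2$ is of order $\rho_n(\lambda)$.

Take $P$ and the functions of Lemma 3(ii), with labels generated as in Section 5.2. Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence, we find that the laws of the sample under two of these functions $f,g$ have divergence at most

$$n\|f-g\|^2/2\le9nu_m^2/2\le 9m/320.$$

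By Fano's inequality, for every estimator $\hat f$ one of these functions satisfies

$$\mathbb P_f\big(\|\hat f-f\|\ge u_m/4\big)\ge1-\frac{9m/320+\log2}{m/8-\log2}.$$

The right-hand side is at least $1/2$ for large $n$, and both claims follow. □

**Proof of Theorem 4.** For the lower bound, let $m$ be the largest integer with $u_m>4\varepsilon$. Then $m$ is of order $h(\varepsilon)$, and a ball of radius $\varepsilon$ contains at most one of the functions of Lemma 3(ii).

For the upper bound, fix $P$ and $r\in(0,1]$, and let $k=\lceil h(r)\rceil$. By (6), there is an orthogonal projection $\Pi$ of rank at most $k$ such that

$$\|(I-\Pi)a_\omega\|\le w:=Ck^{-1/(2\lambda)}\qquad\text{for all }\omega.$$

Let $\mathcal G$ be the intersection of $\mathcal F$ with any ball of radius $r$. By comparing volumes, $\Pi\mathcal G$ can be covered by $9^k$ balls of radius $r/4$.

Every element of $(I-\Pi)\mathcal F$ is within $r/8$ of the convex hull of $(I-\Pi)\mathcal N_{r/8}$, with $\mathcal N_{r/8}$ as in (3). By Maurey's sampling argument, every point of this hull is within $w/\sqrt s$ of an average of $s$ elements of $(I-\Pi)\mathcal N_{r/8}$. Take $s=\lceil64w^2/r^2\rceil$. Then $\mathcal G$ is covered by balls of radius $r/2$, the logarithm of whose number is at most

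$$k\log9+Cs\log(2/r)\le Ch(r).$$

The class $\mathcal F$ lies in a ball of radius one. Apply the preceding bound successively at all radii $r=1,1/2,1/4,\dots$ that exceed $\varepsilon$. Since $h(r/2)\ge2h(r)$, the contributions add up to at most $Ch(\varepsilon)$. □

## Appendix

### A.1. Proof of Lemma 2

Let $\Omega_0$ index the net (3) with $\eta=n^{-1/2}$, so that $\log|\Omega_0|\le CL$. Associate with each $\omega$ a point $\omega'\in\Omega_0$ such that $P|a_\omega-a_{\omega'}|\le1/n$, and set

$$\Delta=\sup_\omega P_n|a_\omega-a_{\omega'}|.$$

On the sample, the functions $|a_\omega-a_{\omega'}|$ give at most $e^{4L}$ vectors, each with squared norm at most $\Delta$. By symmetrization,

$$\mathbb E\Delta\le1/n+2\sqrt{8L\,\mathbb E\Delta/n},$$

so $\mathbb E\Delta\le CL/n$. If $W$ is the $2k$-width of $\{a_\omega:\omega\in\Omega_0\}$ in $L_2(P_n)$, then $w_{2k}(P_n)\le W+\sqrt\Delta$. It remains to bound $\mathbb EW^2$.

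Put $s=2k+1$. We may assume $|\Omega_0|\ge s$, since otherwise $W=0$. For $T\subset\Omega_0$ with $|T|=s$, let $z_T(R)=(a_\omega(R))_{\omega\in T}\in\mathbb R^s$. The second moment matrix of $z_T$ under $P$ is the Gram matrix of $(a_\omega)_{\omega\in T}$ in $L_2(P)$. Let $E_T$ be the span of $k$ leading eigenvectors of this matrix, and define

$$\phi_T(R)=\operatorname{dist}^2(z_T(R),E_T)/s\in[0,1].$$

By (4), $P\phi_T\le w_k(P)^2$. Since $e^x\le1+2x$ on $[0,1]$,

$$\mathbb E\max_TP_n\phi_T\le\frac1n\log\sum_T\mathbb E\,e^{nP_n\phi_T}\le2w_k(P)^2+\frac{s\log|\Omega_0|}n. \tag{A.1}$$

Suppose now that $W>w>0$. Lemma 1 provides a set $T$ whose Gram matrix in $L_2(P_n)$ has eigenvalues $\gamma_1\ge\dots\ge\gamma_s>0$ with $\sum_j1/\gamma_j\le4s/w^2$. As $E_T$ has dimension $k$, the Cauchy–Schwarz inequality gives

$$P_n\phi_T\ge\frac1s\sum_{j>k}\gamma_j\ge\frac{(s-k)^2}{s\sum_j1/\gamma_j}\ge\frac{w^2}{16}.$$

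Hence $W^2\le16\max_TP_n\phi_T$, and the lemma follows from (A.1). □

### A.2. Proof of Lemma 3

We use a random range space with many more points than ranges. The surplus of points produces the logarithm, as the surplus of vertices does in the volume of Gluskin's random polytopes [9].

Let $p=m^{-1/\lambda}$ and $N=m^3$. Take points $1,\dots,N$, and put each point in each range $R^i$ independently with probability $p$. Add one further point that belongs to no range. The vectors $a_1,\dots,a_N\in\{0,1\}^m$ are then i.i.d. We take $m$ large throughout.

*Step 1. The shatter function.* Let $j=\lfloor\lambda\rfloor+1$ and $B=\max\{e^2,\,8\lambda/(j-\lambda)\}$. A set $K$ of $k$ points has at most $(k+1)^{j-1}\le(2k)^\lambda$ subsets with fewer than $j$ elements. Let $T_K$ be the number of indices $i$ with $|R^i\cap K|\ge j$.

If $k\ge1/p$, then $T_K\le m\le k^\lambda$. If $k<1/p$, then $T_K$ is binomial with mean at most $m(kp)^j=k^\lambda(kp)^{j-\lambda}$, and Chernoff's bound gives

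$$\mathbb P(T_K\ge Bk^\lambda)\le\left(\frac{e(kp)^{j-\lambda}}B\right)^{Bk^\lambda}\le\exp\left[-Bk^\lambda\Big(1+(j-\lambda)\log\frac1{kp}\Big)\right].$$

When $k\le p^{-1/2}$, we have $\log(1/(kp))\ge(\log m)/(2\lambda)$. When $k>p^{-1/2}$, we have $k^{\lambda-1}\ge\log m$. In both cases the probability is at most $m^{-4k}$. There are at most $m^{3k}$ sets $K\subset\{1,\dots,N\}$ of size $k$, and the extra point creates no new trace. Thus (i) holds with $A_0=2^\lambda+B$, except on an event of probability at most $\sum_{k\ge1}m^{-k}\le2/m$.

*Step 2. Reweighting the points.* Let $\theta^2=(\log m)/(2mp)$, so that $u_m=p\theta/2$. Since $\lambda>1$, we have $\theta\le1$ and $p\le1/2$ for large $m$. For $\sigma\in\{-1,1\}^m$, let $g_\sigma$ be the vector with coordinates $p(1+\theta\sigma_i)$. Let $D_\sigma$ be the density, with respect to the law of $a_1$, of the product Bernoulli law with mean $g_\sigma$. Then

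$$\mathbb ED_\sigma(a_1)^2=\Big(1+\frac{p\theta^2}{1-p}\Big)^m\le e^{2mp\theta^2}=m .$$

Define

$$Z_\sigma=\frac1N\sum_{\omega=1}^ND_\sigma(a_\omega),\qquad G_\sigma=\frac1N\sum_{\omega=1}^ND_\sigma(a_\omega)\,a_\omega .$$

Their expectations are $1$ and $g_\sigma$. The variable $Z_\sigma$ and each coordinate of $G_\sigma$ have variance at most $m/N=m^{-2}$. Call $\sigma$ *good* if

$$(Z_\sigma-1)^2+\|G_\sigma-g_\sigma\|^2\le8/m^2 .$$

By Markov's inequality, each $\sigma$ fails to be good with probability at most $1/4$. A second application shows that, with probability at least $1/2$, at least half of the $\sigma$ are good. Fix a realization for which this holds together with (i).

*Step 3. The packing.* If $\sigma$ is good, then $Z_\sigma\le2$. Give mass $D_\sigma(a_\omega)/(2N)$ to each point $\omega\le N$, and the remaining mass to the extra point. This shows that $f_\sigma=G_\sigma/2$ is a selectivity function. Since $mu_m\to\infty$,

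$$\|f_\sigma-g_\sigma/2\|\le\sqrt2/m\le u_m/4 . \tag{A.2}$$

By Hoeffding's inequality, a Hamming ball of radius $m/4$ contains at most $2^me^{-m/8}$ sign vectors. We can therefore choose greedily at least $e^{m/8}/2$ good vectors at mutual Hamming distances at least $m/4$. Any two of them satisfy

$$u_m\le\|g_\sigma/2-g_{\sigma'}/2\|\le2u_m .$$

Together with (A.2), this proves (ii). □

## References

[1] Alon, N., Gonen, A., Hazan, E. and Moran, S. (2021). Boosting simple learners. In *Proc. 53rd ACM Symposium on Theory of Computing*.

[2] Alon, N., Rónyai, L. and Szabó, T. (1999). Norm-graphs: variations and applications. *J. Combin. Theory Ser. B* **76** 280–290.

[3] Assouad, P. (1983). Densité et dimension. *Ann. Inst. Fourier* **33** 233–282.

[4] Ball, K. and Pajor, A. (1990). The entropy of convex bodies with "few" extreme points. In *Geometry of Banach Spaces*. Cambridge Univ. Press.

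[5] Bartlett, P.L., Bousquet, O. and Mendelson, S. (2005). Local Rademacher complexities. *Ann. Statist.* **33** 1497–1537.

[6] Bousquet, O., Koltchinskii, V. and Panchenko, D. (2002). Some local measures of complexity of convex hulls and generalization bounds. In *Proc. 15th Conference on Computational Learning Theory*.

[7] Dalalyan, A.S., Hebiri, M. and Lederer, J. (2017). On the prediction performance of the Lasso. *Bernoulli* **23** 552–581.

[8] Gautier, E. and Kitamura, Y. (2013). Nonparametric estimation in random coefficients binary choice models. *Econometrica* **81** 581–607.

[9] Gluskin, E.D. (1989). Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. *Math. USSR-Sb.* **64** 85–96.

[10] Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory Ser. A* **69** 217–232.

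[11] Hu, X., Liu, Y., Xiu, H., Agarwal, P.K., Panigrahi, D., Roy, S. and Yang, J. (2022). Selectivity functions of range queries are learnable. In *Proc. ACM SIGMOD International Conference on Management of Data*.

[12] Matoušek, J. (1997). On discrepancy bounds via dual shatter function. *Mathematika* **44** 42–49.

[13] Matoušek, J. (1999). *Geometric Discrepancy*. Berlin: Springer.

[14] Matoušek, J., Welzl, E. and Wernisch, L. (1993). Discrepancy and approximations for bounded VC-dimension. *Combinatorica* **13** 455–466.

[15] Mendelson, S. (2002). Improving the sample complexity using global data. *IEEE Trans. Inform. Theory* **48** 1977–1991.

[16] Pollack, R. and Roy, M.-F. (1993). On the number of cells defined by a set of polynomials. *C. R. Acad. Sci. Paris Sér. I Math.* **316** 573–577.

[17] Rudelson, M. and Vershynin, R. (2006). Combinatorics of random processes and sections of convex bodies. *Ann. of Math.* **164** 603–648.

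[18] van der Vaart, A.W. and Wellner, J.A. (1996). *Weak Convergence and Empirical Processes*. New York: Springer.

[19] Varadarajan, K., Venkatesh, S., Ye, Y. and Zhang, J. (2007). Approximating the radii of point sets. *SIAM J. Comput.* **36** 1764–1776.

[20] Van Trees, H.L. (1968). *Detection, Estimation, and Modulation Theory, Part I*. New York: Wiley.

[21] Wu, P., Xu, H., Marcus, R. and Ives, Z.G. (2025). A practical theory of generalization in selectivity learning. *Proc. VLDB Endow.* **18**.
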